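\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fdtc}{\operatorname{fdtc}}
\newcommand{\eps}{\varepsilon}

\title[Torus knots among twisted torus knots]{The classification of torus knots among twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The twisted torus knot $T(p,q;r,s)$ is the $(p,q)$-torus knot with $s$ full twists added to $r$ adjacent strands. Lee and de Paiva asked whether any twisted torus knot outside the known families is a torus knot. We prove that there is none. This completes the classification of the twisted torus knots that are torus knots.
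\end{abstract}

\maketitle

\section{Introduction}

Twisted torus knots go back to Dean's work on Seifert fibered surgeries \cite{Dean}. Given coprime integers $p>q\ge1$, an integer $2\le r\le p+q$ and an integer $s\ne0$, the \emph{twisted torus knot} $T(p,q;r,s)$ is the result of adding $s$ full twists to $r$ adjacent strands of the torus knot $T(p,q)$. The basic problem about these knots is to read off from the four parameters whether the knot is a torus knot, a satellite knot or a hyperbolic knot. In this paper we finish the part of this problem that concerns torus knots. We count the trivial knot as a torus knot, and we allow both chiralities.

The knot $T(p,q;p,s)$ is the torus knot $T(p,q+sp)$. Lee showed that $T(p,q;kq,s)$ is the $(q,p+k^2qs)$-cable on $T(k,ks+1)$ \cite{cable}, and he found all trivial twisted torus knots \cite{unknotted}. For at least two full twists, he settled the whole problem \cite{LeeTorus,hyperbolicity}.

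\begin{theorem}[Lee]\label{Lee}
Suppose that $|s|\ge2$, that $r\ne p$, and that $q$ does not divide $r$. Then $T(p,q;r,s)$ is hyperbolic, unless $(p,q,r,s)=(2n\pm1,n,n\pm1,-2)$, in which case it is a torus knot.
\end{theorem}

A single full twist allows many more exceptions. Families of satellite knots with $|s|=1$ were found by Morimoto \cite{tangle} and de Paiva \cite{Unexpected}. Lee determined the torus knots with $s=1$ \cite{Positively}. For $s=-1$, Guntel found a first family of torus knots \cite{Guntel}, and Lee determined all of them when $r=p-kq$ \cite{pkq} and when $r>p$ \cite{large}. This leaves the knots $T(p,q;r,-1)$ with
\begin{equation}\label{range}
1<r<p,\qquad r\not\equiv0\pmod q,\qquad r\not\equiv p\pmod q .\tag{$*$}
\end{equation}
Lee and de Paiva discovered eight further families \cite{LdP}.

\begin{theorem}[Lee--de Paiva]\label{LdP}
Let $m,n$ be positive integers, with $mn\ge2$ in the fourth and fifth lines. Then
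\begin{align*}
T(mn+m+1,mn+1;mn,-1)&=T(mn+n+1,m+1),\\
T(mn+m+1,mn+1;mn+m,-1)&=T(mn+m-n,1-m),\\
T(mn+m+1,mn+1;mn+2,-1)&=T(mn-n+1,m-1),\\
T(mn+m-1,mn-1;mn+m-2,-1)&=T(mn+m-n-2,1-m),\\
T(mn+m-1,mn-1;mn,-1)&=T(mn-n-1,m-1),\\
T(2n+1,n;2n-1,-1)&=T(2n-3,1-n),\\
T(3n-1,n;n+1,-1)&=T(2n-1,n-1),\\
T(3n+1,n;3n-1,-1)&=T(3n-2,1-2n).
\end{align*}
\end{theorem}

A computer search with $p\le30$ produced no other examples, and they asked the following.

\begin{question}\label{question}
Is there a twisted torus knot that is a torus knot and belongs to none of the families above?
\end{question}

We show that the answer is \emph{no}. Our main result is the following.

\begin{theorem}\label{main}
Let $p>q$ be coprime and let $r$ satisfy \eqref{range}. Then $T(p,q;r,-1)$ is a torus knot if and only if one of the following holds:
\begin{enumerate}
\item $r=q-1$ and $q\equiv1\pmod{p-q}$;
\item $r=q+1$ or $r=p-1$, and $q\equiv\pm1\pmod{p-q}$;
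\item $(p,r)$ is $(2q+1,2q-1)$, $(3q-1,q+1)$ or $(3q+1,3q-1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{complete}
Suppose that $r\ne p$ and that $q$ does not divide $r$. Then $T(p,q;r,s)$ is a torus knot if and only if it is one of the torus knots in theorem~\ref{Lee}, in theorem~\ref{LdP}, or in Lee's lists \cite{unknotted,Positively,pkq,large}.
\end{corollary}

In particular, a twisted torus knot outside these families is hyperbolic exactly when it is not a satellite. We do not study the satellite case here.

Our proof first uses Dean's genus two Heegaard surface to reduce to a few congruence classes of $r$. A braid argument then gives $r<3q$. When $r\equiv\pm1\pmod q$, we find closed formulas for the Alexander polynomial. When $r\equiv-p\pmod q$, we use Cho and McCullough's tree of knot tunnels to pass from a torus knot to torus knots with smaller parameters. The Alexander polynomial alone is not enough: the knot $T(13,4;7,-1)$ has the same polynomial as $T(2,5)$, but it is not a torus knot.

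\section{Primitive positions}\label{sec:primitive}

In this section, we show that a torus knot can only occur for special residues of $r$. From now on $K=T(p,q;r,-1)$, with $p>q>1$ coprime and $1<r<p$, unless we say otherwise. We write $\{n\}_q$ for the residue of $n$ in $[0,q)$. Note that \eqref{range} forces $q\ge3$.

Write $S^3=V\cup V'$, where the solid tori $V,V'$ meet in $\mathbb T=\mathbb R^2/\Z^2$. Horizontal circles of $\mathbb T$ bound discs in $V$, and vertical circles bound discs in $V'$. The knot $T(p,q)$ is the curve $pX+qY\in\frac12+\Z$. It crosses the horizontal segment $\omega$ from $P_0=(0,0)$ to $P_1=(r/p,0)$ exactly $r$ times. Pushing the interior of $\omega$ into $V$ and into $V'$ gives two arcs whose union is the twisting circle $C$. The knot $K$ is the image of $T(p,q)$ after an integral surgery on $C$.

Let $H=V\setminus N(C)$, and let $H'$ be the union of $V'\setminus N(C)$ and the surgery solid torus. This solid torus is attached along a longitudinal annulus, so $H$ and $H'$ are genus two handlebodies. Their common boundary $\mathcal F$ consists of the twice-punctured torus $\mathbb T\setminus N(P_0\cup P_1)$ and a tube, and $K$ is a nonseparating curve on $\mathcal F$.

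Fix a small $\eta>0$. A loop in the twice-punctured torus is read in $\pi_1(H)=\langle g,c\rangle$ by recording $g$ when it crosses the circle $Y=-\eta$ and $c$ when it crosses $\omega$. It is read in $\pi_1(H')=\langle g',c\rangle$ in the same way, using the circle $X=-\eta$. A passage through the tube contributes a power of $c$.

\begin{proposition}\label{primitive}
If \eqref{range} holds and $K$ is a torus knot, then $r=p-1$, or $r\equiv\pm1\pmod q$, or $r\equiv-p\pmod q$.
\end{proposition}

\begin{proof}
The surface $\mathcal F\setminus N(K)$ is a twice-punctured torus. The only connected, orientable, essential surfaces with boundary in a torus knot exterior are the cabling annulus and the fiber. So $\mathcal F\setminus N(K)$ compresses in $H$ or in $H'$. In that handlebody $K$ misses an essential disc, and hence represents a power of a primitive element.

In $\pi_1(H)$, the curve $K$ is conjugate to Dean's word
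$$W_{p,q,r}=\prod_{j=0}^{p-1}g\,c^{\theta_j},$$
where $\theta_j=1$ if $\{jq\}_p<r$ and $\theta_j=0$ otherwise. In the basis $g'c^{\lfloor r/q\rfloor},c$ of $\pi_1(H')$, it is conjugate to $W_{q,-p,\{r\}_q}$. Neither word is a proper power, because no nontrivial translation of a cyclic group preserves a nonempty proper interval. By \cite[theorem 3.4]{Dean}, the first word is primitive only if $r\equiv\pm1,\pm q\pmod p$, and the second only if $r\equiv\pm1,\pm p\pmod q$. Condition \eqref{range} leaves the stated cases.
\end{proof}

\section{Twisting many strands}

In this section, we rule out $r>3q$. Let $\delta_n=\sigma_1\cdots\sigma_{n-1}$, and let $\Delta_n^2=\delta_n^n$ be the full twist. We regard $B_m$ as the subgroup of $B_n$ on the first $m$ strands. Conjugation by $\delta_n$ shifts this subgroup by one strand.

For $q\le r\le p$, de Paiva and Purcell \cite[proposition 2.1]{dPP} give an isotopy that identifies $T(p,q;r,s)$ with the closure of the $r$-braid
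\begin{equation}\label{rbraid}
(\sigma_{q-1}\cdots\sigma_1)^{p-r}\,\delta_r^{\,q+rs}.
\end{equation}

\begin{lemma}\label{flip}
Let $r>2q$ and $n=r-q$. Then $K$ is the closure of the $n$-braid $\gamma\,\delta_n^{-r}$, where $\gamma\in B_q$ is $\delta_q^{p-r}$ or $(\sigma_{q-1}\cdots\sigma_1)^{p-r}$.
\end{lemma}

\begin{proof}
By \eqref{rbraid}, $K$ is the torus link $T(r,-n)$ with a braid inserted in $q$ adjacent strands. Exchange the two solid tori, so that this link becomes the closure of $\delta_n^{-r}$. Since $q<n$, the inserted braid lies on $q$ adjacent strands of the new closed braid. It may have been turned over.
\end{proof}

We use the fractional Dehn twist coefficient $\fdtc\colon B_n\to\mathbb Q$; see \cite{Malyutin,IK}. It is a homogeneous class function with $\fdtc(\Delta_n^2\beta)=\fdtc(\beta)+1$. It does not decrease when a positive generator is inserted, and it vanishes on braids that omit a generator. Ito and Kawamuro \cite[theorem 8.4]{IK} proved that if $|\fdtc(\beta)|>1$, then the complement of the closure of $\beta$ is Seifert fibered if and only if $\beta$ is periodic.

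\begin{proposition}\label{many}
If $3q<r<p$, then $K$ is not a torus knot.
\end{proposition}

\begin{proof}
Here $n=r-q>2q$. Put $\delta=\delta_n$ and $\beta_0=\gamma\delta^{-q}$, so that $K$ is the closure of $\Delta_n^{-2}\beta_0$.

Choose integers $0=i_0<i_1<\dots<i_N=n$ with $i_1=q$, $i_{N-1}=n-q$ and all $i_l-i_{l-1}\le q$. Inserting positive generators into $\beta_0^N$ gives
$$\prod_{l=1}^N\gamma\,\delta^{-(i_l-i_{l-1})}=\gamma\,\Bigl(\prod_{l=1}^{N-1}\delta^{-i_l}\gamma\,\delta^{i_l}\Bigr)\Delta_n^{-2}.$$
Each conjugate in the last product lies on the strands $q+1,\dots,n$. So the right side is $\Delta_n^{-2}$ times a braid without $\sigma_q$, and $N\fdtc(\beta_0)\le-1$. Therefore $\fdtc(\Delta_n^{-2}\beta_0)<-1$.

Suppose that $K$ is a torus knot. Then $\beta_0$ is periodic. Its permutation is an $n$-cycle, so it is conjugate to $\delta^J$ with $J$ coprime to $n$. We compare Burau traces. Let $\sigma_i$ act on vectors $(z_j)_{j\in\Z/n}$ by replacing $z_i$ with $z_{i-1}-tz_i+tz_{i+1}$. The action on the quotient by the constant vectors is the reduced Burau representation. On this quotient $\delta$ acts as $t\varsigma$, where $\varsigma$ is the cyclic shift. Thus $\delta^J$ has trace $-t^J$.

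The braid $\gamma$ changes only $z_1,\dots,z_{q-1}$, and the new values depend only on $z_0,\dots,z_q$. As $n>2q$, the composite of $\gamma$ with $t^{-q}\varsigma^{-q}$ has zero diagonal. It multiplies constant vectors by $t^{-q}$, so $\beta_0$ has reduced trace $-t^{-q}$. Hence $J=-q$. Then $\gamma$ has exponent sum zero, which is false.
\end{proof}

\section{The Alexander polynomial}

In this section, we express the Alexander polynomial $\Delta_K$ through the semigroup of $T(p,q)$, and we sum the expression when $r\equiv\pm1\pmod q$. General formulas for $\Delta_K$ are due to Adnan and Park \cite{AP}, who also use Fox calculus; see also Bryant \cite{Bryant}. We need a different form, so we give a proof.

Write $\doteq$ for equality up to a factor $\pm t^i$, and put $[n]_z=1+z+\dots+z^{n-1}$. Let $S=\{ip+jq: i,j\ge0\}$, with indicator function $1_S$. Set
$$v=t^{-r},\qquad w(n)=\#\bigl(S\cap(n-r,n]\bigr),\qquad \ell(n)=\#\bigl(S\cap(n-r,n)\bigr),$$
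and
\begin{equation}\label{Lambda}
\Lambda=\sum_{n\in\Z}\bigl(1_S(n)-1_S(n-r)\bigr)\,t^nv^{\ell(n)}=(1-t)\sum_{n\in\Z}[w(n)]_v\,t^n .
\end{equation}
The two sums agree because $w(n)=\ell(n)+1_S(n)$ and $w(n-1)=\ell(n)+1_S(n-r)$. Note that $\Lambda$ is symmetric in $p$ and $q$. Finally, put
$$F=\frac{\Delta_K(t)}{1-t}.$$

\begin{proposition}\label{formula}
We have $(1-v)F\doteq\Lambda$.
\end{proposition}

\begin{proof}
The curve $\kappa(\tau)=(\tau/p,-\tau/q)$, $0\le\tau\le pq$, is parallel to $K$. It passes through $P_0$ at time $0$ and through $P_1$ at a time $\tau_1=j_1q=i_1p+r$, where $0<j_1<p$ and $0\le i_1<q$. Let $\kappa$ also denote the loop that goes around $P_0$ and $P_1$ on the sides away from $\omega$. Let $\alpha$ be the loop that follows $\kappa$ from $P_0$ to $P_1$ and returns through the tube.

The group $\pi_1(\mathcal F\setminus K)$ is free on $\alpha$, $\kappa$ and a loop $c$ around $P_0$. So the knot group has generators $g,g',c$ and two relations, which equate the readings of $\alpha$, and those of $\kappa$, in $H$ and in $H'$. The generators $g$ and $g'$ have linking numbers $q$ and $p$ with $K$. The push-off of $K$ along $\mathcal F$ has linking number $pq-r^2$, so $c$ has linking number $-r$.

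Along $\kappa$, the letter $g$ occurs just after each time $jq$ with $0\le j<p$. The letter $g'$ occurs just before each time $ip$ with $1\le i\le q$. The letter $c$ occurs at the times in
$$\mathcal C=\{\tau\in q\Z:\ 0<\{\tau\}_p<r\}.$$
Define $N$ on $\Z$ by $N(0)=0$ and $N(\tau')-N(\tau)=\#(\mathcal C\cap(\tau,\tau'])$ for $\tau<\tau'$. The Fox derivatives of the two readings of $\kappa$ with respect to $g$ and $g'$ are
$$\Phi=\sum_{j=0}^{p-1}t^{jq}v^{N(jq)},\qquad \Psi=\sum_{i=1}^{q}t^{(i-1)p}v^{N(ip)}.$$
For $\alpha$ we get the partial sums $\Phi_1$ over $j<j_1$ and $\Psi_1$ over $i\le i_1$. Deleting the column of $c$ from the Alexander matrix gives
$$(1-v)F\doteq\Phi_1(\Psi-\Psi_1)-(\Phi-\Phi_1)\Psi_1 .$$
Replace the index $i$ by $i+i_1+1$. Up to a unit, the right side is the sum of the monomials $t^{ip+jq}v^{N(jq)+N((i+i_1+1)p)}$, taken
\begin{itemize}
\item with sign $+$ over $0\le j<j_1$, $0\le i<q-i_1$, and
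\item with sign $-$ over $j_1\le j<p$, $-i_1\le i<0$.
\end{itemize}
Every integer is uniquely $n=ip+jq$ with $0\le j<p$, and it lies in $S$ exactly when $i\ge0$. Since $r=j_1q-i_1p$, these two rectangles are exactly the sets on which $1_S(n)-1_S(n-r)$ equals $1$ and $-1$. On both, $0\le n<pq$.

It remains to identify the exponent of $v$. The set $\mathcal C$ misses $[\tau_1+ip,(i+i_1+1)p]$ and is invariant under $\tau\mapsto\tau_1-\tau$. Hence $N((i+i_1+1)p)=N(\tau_1)-N(-ip)$. So, up to a constant, the exponent is $\#(\mathcal C\cap(-ip,jq])$. Send $\tau=dq=hp+\varrho$ in this set, where $0<\varrho<r$, to
$$n-\varrho=(i+h)p+(j-d)q .$$
An element of $S$ below $pq$ has only one expression with nonnegative coefficients, so this is a bijection onto $S\cap(n-r,n)$.
\end{proof}

\begin{lemma}\label{degree}
Let $r>2q$ and suppose that $K$ is a torus knot. Then $K$ is nontrivial, and $n+1-r\,w(n)<r-q$ for every $n$ with $w(n)<r$.
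\end{lemma}

\begin{proof}
Let $M_-$ and $M_+$ be the lowest and highest degrees of $\Lambda$. The second sum in \eqref{Lambda} has nonnegative coefficients, and $w(2q)=3$. So $M_-\le2q-2r<-r$. Likewise $\Lambda=(t-1)\sum_n([r]_v-[w(n)]_v)t^n$ shows that $M_+\ge n+1-r\,w(n)$ whenever $w(n)<r$.

The braid of lemma~\ref{flip} has $r-q$ strands and exponent sum $e=pq-r^2+2r-p$. We have $1_S(n)+1_S(pq-p-q-n)=1$. So the reflection $n\mapsto pq+r-p-q-n$ preserves $1_S(n)-1_S(n-r)$ and replaces $\ell(n)$ with $r-1-\ell(n)$. This gives $M_++M_-=e-q$. Also $M_+-M_-=2g(K)+r-1$, where $g(K)$ is the genus.

The lowest framing degree in the HOMFLY polynomial of a positive or trivial torus knot is twice its genus. If $K$ is such a knot, the Morton--Franks--Williams inequality \cite{Morton,FW} gives $2g(K)\le e+r-q-1$. This says $M_->-r$, which is false. So $K$ is a nontrivial negative torus knot, and the same inequality gives $2g(K)\le-e+r-q-1$. This says $M_+<r-q$.
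\end{proof}

Now let $r=kq+\eps$ with $k\ge1$ and $\eps=\pm1$. Put $x=t^{p-kr}$ and $y=t^{q-r}$, and define
$$\Gamma=\sum_{1\le h\le i<q}x^it^{-\{hp\}_q},\qquad G=\sum_{h=1}^{q-1}x^ht^{-\{hp\}_q}=\sum_{h=1}^{q-1}t^{\,q\lfloor h(p-k^2q)/q\rfloor-\eps kh}.$$
The next two lemmas use only \eqref{Lambda} and $p>(k-1)q$. So for $k=1$ they also hold with the roles of $p$ and $q$ exchanged.

\begin{lemma}\label{closed}
We have $(1-t^q)F\doteq[k]_y\,R-[k-1]_v\,[q]_x$, where
\begin{align*}
R&=t^q\bigl([q]_x+(1-t)\Gamma\bigr), & (1-x)R&=t^q-tx^q+(1-t)t^qG &&\text{if }\eps=1,\\
R&=[q]_x-(1-t)t^{q-1}\Gamma, & (1-x)R&=1-t^{q-1}x^q-(1-t)t^{q-1}G &&\text{if }\eps=-1.
\end{align*}
\end{lemma}

\begin{proof}
Let $B=\{ip+jq:0\le i<q,\ 0\le j<k\}$, and let $u(n)=\#(S\cap[n-kq,n))$. Then $u(n)$ is the number of elements of $B$ below $n$, and $u(ip+jq)=ki+j$ on $B$. Put
$$\Pi=\sum_{b\in B}t^bv^{u(b)}=[q]_x[k]_y,\qquad \Omega=\sum_{n\in S}t^nv^{u(n)}.$$
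If $\eps=1$, then $w(n)=u(n)+1_S(n)$. If $\eps=-1$, then $w(n-1)=u(n+1)-1_S(n)$. In the two cases, \eqref{Lambda} gives
$$\Lambda=t\Pi+(1-t)\Omega\qquad\text{and}\qquad vt\Lambda=(1-t+tv)\Pi-(1-t)\Omega .$$
For $b=ip+jq\in B$, the set $S\cap(b-q,b]$ consists of the numbers $b-\{hp\}_q$ with $0\le h\le i$. Therefore
\begin{align*}
(1-t^q)\Omega&=[q]_x+\sum_{n\in S}t^{n+q}\bigl(v^{u(n+q)}-v^{u(n)}\bigr)\\
&=[q]_x+(v-1)t^q[k]_y\bigl([q]_x+\Gamma\bigr).
\end{align*}
Substitute this, and use $y=t^qv$ and $y^k=t^{-\eps}v^{k-1}$. We find that $(1-t^q)\Lambda$ if $\eps=1$, and $(1-t^q)v\Lambda$ if $\eps=-1$, equals $(v-1)([k]_yR-[k-1]_v[q]_x)$. Proposition~\ref{formula} gives the first claim. The formulas for $(1-x)R$ follow from $(1-x)\Gamma=G-x^q(t^{-1}+\dots+t^{1-q})$.
\end{proof}

Let $m=|p-k^2q|$, which is coprime to $q$. Put $f_i=\lfloor iq/m\rfloor$ for $0\le i<m$, and $f_m=q-1$. Note that $f_i+f_{m-i}=q-1$. Define
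$$P_k^+=\sum_{i=0}^{m}t^{qi+kf_i},\qquad P_k^-=\sum_{i=1}^{m-1}t^{qi-kf_i}.$$

\begin{lemma}\label{table}
For $k=1$,
\begin{align}
(1-t^{m+1})F&\doteq P_1^+ &&\text{if } (p,r)=(q+m,\,q-1),\label{Fa}\\
(1-t^{m-1})F&\doteq P_1^- &&\text{if } (p,r)=(q\pm m,\,q\pm1).\label{Fb}
\end{align}
For $k=2$ and $(p,r)=(4q\mp m,2q\pm1)$, the product $(1+t)(1-t^{m+2})F$ is, up to a unit,
\begin{align}
&t^{-1}+(1+t^{q+1})P_2^++t^{q(m+3)}&&\text{if }r=2q+1,\label{Fc}\\
&t^{-q}+(1+t^{1-q})P_2^++t^{q(m+2)-1}&&\text{if }r=2q-1.\label{Fd}
\end{align}
For $k=2$ and $(p,r)=(4q\pm m,2q\pm1)$, the product $(1+t)(1-t^{m-2})F$ is, up to a unit,
\begin{align}
&(1+t^{-q-1})P_2^--t-t^{q(m-3)}&&\text{if }r=2q+1,\label{Fe}\\
&(1+t^{q-1})P_2^--t^q-t^{q(m-2)+1}&&\text{if }r=2q-1.\label{Ff}
\end{align}
\end{lemma}

\begin{proof}
Listing the fractions $h/q$ and $i/m$ in increasing order gives the telescoping identity
$$(1-\alpha)\sum_{h=1}^{q-1}\alpha^{h-1}\beta^{\lfloor hm/q\rfloor}+(1-\beta)\sum_{i=1}^{m-1}\alpha^{f_i}\beta^{i-1}=1-\alpha^{q-1}\beta^{m-1}.$$
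Apply it to $(1-t^k)G$, with $\alpha=t^{-\eps k}$ and $\beta=t^{\pm q}$, where the sign is that of $p-k^2q$. For $k\le2$, lemma~\ref{closed} then gives
$$[k]_t(1-x)R=\begin{cases}(k-1)\,t\,(t^q-x^q)+(1-t^q)P&\text{if }\eps=1,\\ (k-1)(1-t^qx^q)+(1-t^q)t^{k-1}P&\text{if }\eps=-1.\end{cases}$$
Here $P=P_k^{-\eps}(t)$ if $p>k^2q$, and $P=-P_k^{\eps}(t^{-1})$ if $p<k^2q$. For $k=1$ we obtain $(1-x)F\doteq P$. For $k=2$ we obtain
$$(1+t)(1-x)F\doteq\begin{cases}(1+y)P-t-t^{-q}x^q&\text{if }\eps=1,\\ (1+y)P+t^{-q}+t^{-1}x^q&\text{if }\eps=-1.\end{cases}$$
When $p<k^2q$, replace $t$ with $t^{-1}$ and use the symmetry of $\Delta_K$.
\end{proof}

\section{One strand away from a cable}

In this section, we treat $r=p-1$ and $r\equiv\pm1\pmod q$. We assume throughout that \eqref{range} holds and that $K$ is a torus knot.

Let $S'$ be the semigroup of $K$, generated by coprime integers $1\le a<b$. After normalizing, $F=\sum_{n\in S'}t^n$. We divide each polynomial from lemma~\ref{table} by its lowest term, and we use two elementary facts about a positive integer $N$.
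\begin{itemize}
\item The polynomial $(1-t^N)F$ has no negative coefficient if and only if $N\in S'$.
\item If $N\in\{a,b\}$, which holds whenever $N\in S'$ and $N<2a$, then the exponents of $(1-t^N)F$ form an arithmetic progression of length $N$.
\end{itemize}

\begin{lemma}\label{one}
If $r$ is $q-1$, $q+1$ or $p-1$, then $(p,q,r)$ is listed in theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $m=p-q$. Suppose that $r=q-1$. We use \eqref{Fa}, with $N=m+1\in S'$. If $m<q$, all positive exponents of $P_1^+$ exceed $N$, so $N=a$. If $m>q$, the exponents below $N$ are multiples of $q$, so $a=q$. By \eqref{range}, $q$ does not divide $N$, so $N=b$. In both cases the numbers $qi+f_i$ form an arithmetic progression. Hence $q-1=f_m=mf_1$, and $q\equiv1\pmod m$.

Suppose that $r=q+1$. We use \eqref{Fb}, with $N=m-1\in S'$. The case $m=2$ is in the list, so let $m\ge3$. If the exponents of $P_1^-$ form an arithmetic progression, then
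$$q-1-2f_1=f_{m-1}-f_1=(m-2)(f_1+\theta)$$
with $\theta\in\{0,1\}$. This gives $q\equiv\pm1\pmod m$, as required. There are three cases.

If $m<q$, consecutive exponents differ by at least $q-\lceil q/m\rceil\ge N$. So $N=a$, and we have a progression.

If $q<m<2q$, the first two exponents differ by $q-1$. So $a=q-1$ and $N\le2a$. Either $N<2a$ and we have a progression, or $N=2a$ and $p=3q-1$.

If $m>2q$, put $d=\lfloor m/q\rfloor\ge2$. The normalized exponents are $qi-f_{i+1}$. So $a=q$, and the least element of $S'$ not divisible by $q$ is $b=qd-1$. Since $N\in S'$ and $N<2b$, we have $N\equiv0$ or $-1\pmod q$. This contradicts \eqref{range} or the coprimality of $p$ and $q$.

Finally, suppose that $r=p-1$. Then \eqref{Fb} applies with $p$ and $q$ exchanged. As $m<p$, the first of the three cases gives $p\equiv\pm1\pmod m$. Equivalently, $q\equiv\pm1\pmod m$.
\end{proof}

\begin{lemma}\label{two}
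If $r=2q\pm1$, then $(p,r)=(2q+1,2q-1)$ or $(p,q,r)=(13,4,7)$.
\end{lemma}

\begin{proof}
Let $m=|p-4q|$. In cases \eqref{Fc} and \eqref{Fd}, condition \eqref{range} says that $m\not\equiv-1\pmod q$. There we put $N=m+2$, $e_i=qi+2f_i$ and $Q=(1-t^N)F$.

\smallskip\emph{Case \eqref{Fc}.} Here $m\le2q-2$, because $r<p$. We have
$$(1+t)Q=(1+t)\bigl(1+t^{q(m+3)}\bigr)+\sum_{i=0}^{m-1}\bigl(t^{e_i+q+2}+t^{e_{i+1}+1}\bigr),$$
so $Q$ has degree $q(m+3)$. If $m<q$, then $Q=1+t^{q+2}+\cdots$ and $N\le q+1$. So $N=a$, and the progression has step $q+2$. Then $(m+1)(q+2)=q(m+3)$, so $m=q-1$, which is excluded.

If $m>q$, the two exponents in each summand differ by one. So $Q=1+t^{q+1}+\cdots$ has no negative coefficient, and $a=q+1<N<2a$. The progression gives $(m+1)(q+1)=q(m+3)$. So $m=2q-1$, which is also excluded.

\smallskip\emph{Case \eqref{Fd}.} Here
$$Q=1+\sum_{i=0}^{m-1}t^{q+e_i}\bigl(1-t+\dots+t^{2(f_{i+1}-f_i)}\bigr)+t^{q+e_m},$$
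and the summands occupy disjoint ranges of degrees. Take the first $i$ with $f_{i+1}>0$. It shows that $Q$ has a negative coefficient, and that the first one is in a degree congruent to $1$ modulo $q$. Thus $N\notin S'$. The first negative coefficient of $(1-t^N)F$ is then in degree $N$. So $m\equiv-1\pmod q$, a contradiction.

\smallskip
In cases \eqref{Fe} and \eqref{Ff}, condition \eqref{range} says that $m\not\equiv1\pmod q$, so $m\ge2$. Put $N=m-2$ and $A_i=qi-2f_i$.

\smallskip\emph{The value $m=2$.} Then $q$ is odd and $x=1$, so $\Gamma=\sum_h(q-h)t^{-\{hp\}_q}$. In lemma~\ref{closed}, the lowest term if $\eps=1$, and the highest term if $\eps=-1$, comes only from $h=(q-1)/2$. Its coefficient is $(q+1)/2\ge2$. This is impossible for a torus knot.

\smallskip\emph{The value $m=3$.} Then $q\in\{3f_1+1,3f_1+2\}$ with $f_1\ge1$, and $A_1=q-2f_1<A_2=2f_1+2$. Expressions \eqref{Fe} and \eqref{Ff} are equal to $(1+t)\Delta_K\doteq(1-t^2)F$. This polynomial has only two terms if $a\le2$, and it begins with $1-t^2$ if $a>2$.

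In \eqref{Fe}, two positive terms of negative degree are followed by the term $-1$. In \eqref{Ff} with $q\ge5$, the terms $t^{A_1}+t^{A_2}$ are followed by $-t^q$. Both are impossible. This leaves \eqref{Ff} with $q=4$, that is, $(p,q,r)=(13,4,7)$. In that case \eqref{Ff} equals $t^2+t^7$, so $\Delta_K\doteq\Delta_{T(2,5)}$.

\smallskip\emph{The values $m\ge4$.} Now $N\ge2$, so the coefficient of $t$ in $(1+t)(1-t^N)F$ is positive. The sequence $A_i$ is increasing, and $A_2-A_1\ge2$ unless $(q,m)=(3,5)$. Indeed, if $m>q$, the differences $A_{i+1}-A_i$ are $q$ or $q-2$, and the first one is $q-2$ only when $m<2q$. If $m<q$, they are at least $q-2\lceil q/4\rceil\ge2$ for $q\ge6$, and they equal $3$ for $(q,m)=(5,4)$.

The lowest degree in \eqref{Fe} is $-1-2f_1$. There is no term of degree $-2f_1$ unless $(q,m)=(3,5)$. In that case the normalized polynomial begins with $1+t-t^2$, which is impossible as $N=3$. In \eqref{Ff} with $m<q$, the lowest degree is $A_1\le q-2$, and there is no term of degree $A_1+1$.

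It remains to consider \eqref{Ff} with $m>q$. Then $q+2\le m\le2q-1$, so $f_1=0$ and $f_2=1$. The two negative terms cancel the extreme positive terms. Pairing $t^{A_i+q-1}$ with $t^{A_{i+1}}$ gives
$$(1-t^N)F\doteq\sum_{i=1}^{m-2}t^{\,qi-f_i-f_{i+1}}.$$
So $N\in S'$ and $a=q-f_3$, where $f_3\in\{1,2\}$. If $f_3=1$, then $N\le2q-3<2a$. If $f_3=2$, then $2m\le3q$, which forces $q\ge5$, and again $N\le\frac32q-2<2a$. Hence the exponents form a progression of step $a$. The last and the first differ by $q(m-3)-(2q-4)$, so $(m-3)f_3=2q-4$. As $m\ne q+1$, we get $m=2q-1$, that is, $p=2q+1$.
\end{proof}

\begin{lemma}\label{three}
If $r=3q-1$, then $p=3q+1$.
\end{lemma}

\begin{proof}
Write $p=jq+p_0$. By \eqref{range}, $j\ge3$ and $1\le p_0\le q-2$. Since $w(jq-1)=2$, lemma~\ref{degree} gives $jq<8q-3$. So $j\le7$.

Put $N=3r-p$ and $g_h=hN+\{hp\}_q-q$. Then $g_1=(8-j)q-3$ and $N\ge g_1+2$, and each difference $g_{h+1}-g_h$ is $g_1$ or $g_1+q$. Moreover $g_2\ge g_1+2$. Indeed, $g_1\le1$ forces $q\le4$ and $p_0=1$, and then $g_2=2g_1+q$.

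Replace $t$ with $t^{-1}$ in lemma~\ref{closed}. The terms containing $x^q$ have degree at least $q(N-1)+1\ge3g_1+4$. We obtain
\begin{multline*}
(1-t^N)(1-t^q)F\doteq t^{2q-1}-t^{3q-1}+t^{4q-2}\\
+(1-t)t^{g_1}\bigl(1+t^{2q-1}+t^{4q-2}\bigr)+O\bigl(t^{\max(2g_1,\,g_1+2)}\bigr).
\end{multline*}
If $j$ is $6$ or $7$, then $g_1\le2q-3$ and $F=1-t+\cdots$. If $j=5$, then $F=1+t^{q-2}-t^{q-1}+\cdots$. Both have a negative coefficient. If $j=4$, then
$$F=1+t^{2q-2}+t^{3q-2}+O(t^{4q-3}),$$
so $S'$ contains $2q-2$ but not $4q-4$, which is absurd. If $j=3$, then $N=6q-3-p_0$ and
$$F=1+t^{2q-1}+t^{3q-2}+t^{4q-2}+t^{5q-3}+t^N+O(t^{6q-3}).$$
Since $S'$ contains $2(3q-2)$, we must have $N=6q-4$. Thus $p_0=1$.
\end{proof}

\section{Tunnels}

In this section, we treat $r\equiv-p\pmod q$ and prove theorem~\ref{main}.

We recall some of Cho and McCullough's theory \cite{CM1}. Let $\mathcal H$ be an unknotted genus two handlebody in $S^3$. A nonseparating disc $D\subset\mathcal H$ is an unknotting tunnel for the core $K_D$ of $\mathcal H$ cut along $D$. The disc is \emph{primitive} if $K_D$ is trivial. The pairs and triples of disjoint, nonisotopic, nonseparating discs, joined by inclusion, form a tree $\mathcal T$. Those that contain a given disc $D$ form a subtree $\mathcal T(D)$. Those that consist of primitive discs form a subtree $\mathcal T_0$, and every primitive disc belongs to one of them. The theta-curve dual to a primitive triple is planar.

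If $D$ is not primitive, the vertex of $\mathcal T(D)$ closest to $\mathcal T_0$ is a triple. We call its other two discs the \emph{parents} of $D$; they form the principal meridian pair of \cite{CM1}. The number of nonprimitive discs on the path from $\mathcal T_0$ to $\mathcal T(D)$ is the number of \emph{cablings} that produce $D$.

Let $\Sigma\subset S^3$ be a once-punctured torus whose exterior is a handlebody, and take $\mathcal H=\Sigma\times I$. A slope $s$ on $\Sigma$ determines a curve $K_s$ and a disjoint essential arc. The product of this arc with $I$ is a tunnel $D_s$ for $K_s$.

\begin{lemma}\label{parents}
Suppose that $K_{s_0}$ is trivial and that the slope $s$ meets $s_0$ at least twice. Let $s_1,s_2$ be the Farey neighbors of $s$ whose edge separates $s$ from $s_0$. If $K_s$ is trivial, then so are $K_{s_1}$ and $K_{s_2}$. Otherwise $D_{s_1}$ and $D_{s_2}$ are the parents of $D_s$.
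\end{lemma}

\begin{proof}
The edges and triangles of the Farey tessellation span a subtree of $\mathcal T$. So the vertex $\nu=\{D_{s_1},D_{s_2}\}$ separates $\mathcal T(D_s)$ from $\mathcal T(D_{s_0})$. The subtree $\mathcal T_0$ meets $\mathcal T(D_{s_0})$. If it also meets $\mathcal T(D_s)$, it contains $\nu$. If it does not, the connected set $\mathcal T_0\cup\mathcal T(D_{s_0})$ lies in one component of $\mathcal T\setminus\mathcal T(D_s)$, namely the component containing $\nu$.
\end{proof}

A nontrivial torus knot has at most three tunnels, called upper, lower and middle \cite{BRZ}. The upper and lower tunnels are $(1,1)$-tunnels, so one of their parents is primitive \cite{CM1,CM2}. The middle tunnel is $D_s$ for a punctured Heegaard torus $\Sigma$. So, by lemma~\ref{parents}, the parents of the middle tunnel of $T(a,b)$ are tunnels of the torus knots given by the two Farey parents of $a/b$. Every tunnel of $T(2,5)$ is produced by at most two cablings \cite{CM2}.

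Now suppose that $r\equiv-p\pmod q$. Put $j=\lfloor p/q\rfloor$ and $k=\lceil r/q\rceil$. There are coprime positive integers $\lambda,\mu$ with
\begin{equation}\label{slope}
q=\lambda+\mu,\qquad p=jq+\mu,\qquad r=kq-\mu .
\end{equation}
We have $r\equiv\pm1\pmod q$ exactly when $\lambda=1$ or $\mu=1$. Call a slope $(\lambda,\mu)$ \emph{admissible} if $\lambda,\mu\ge1$ and \eqref{slope} gives $r\le p$. Note that $j\ge k-1$. The inequality $r\le p$ is automatic if $j\ge k$, and it says $\lambda\le\mu$ if $j=k-1$.

\begin{lemma}\label{surface}
For each $(k,j)$ there is a once-punctured torus $\Sigma\subset S^3$, with handlebody exterior, on which every admissible slope $(\lambda,\mu)$ is the knot $T(p,q;r,-1)$ given by \eqref{slope}, with framing $pq-r^2$. The slope $(1,-1)$ is a trivial knot.
\end{lemma}

\begin{proof}
In the proof of proposition~\ref{formula}, we now have $i_1=1$ and $j_1=j+k$. The arc $A=\kappa[0,\tau_1]$ misses $K$. Let $\Sigma=\mathbb T\setminus N(A)\subset\mathcal F$.

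The arc $A$ lifts to the segment from $(0,0)$ to $(1+r/p,-j-k)$. As $p/q$ varies in $(j,j+1)$, the interior of this segment never meets a lift of $P_0$ or $P_1$, because neither $p/q$ nor $r/q$ is an integer. So, up to isotopy, $C\cup\Sigma$ depends only on $(k,j)$. When $r=p$, we place $P_1$ just short of $(1,0)$.

The fundamental group of the exterior of $\Sigma$ is generated by $g,g',c$, with the single relation coming from $\alpha$. The letter $g'$ occurs once in this relation, so the group is free. The exterior is irreducible, hence a handlebody.

The slope $(1,-1)$ is that of a vertical circle, and this circle meets $A$ once. The curve of this slope in $\Sigma$ is a band sum of the vertical circle with a small loop around $P_0$. In $H'$ it is therefore isotopic to a meridian of $C$, and so to the core of the surgery solid torus. This core is unknotted.
\end{proof}

The slope $(\lambda,\mu)$ meets $(1,-1)$ exactly $q$ times. So lemma~\ref{parents} applies to each admissible slope and its two Farey parents. By \eqref{rbraid}, when $k=2$ the slope $(1,1)$ is
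\begin{equation}\label{first}
T(2j+1,2;3,-1)=T(2,2j-3).
\end{equation}

\begin{lemma}\label{impostor}
The knot $T(13,4;7,-1)$ is not a torus knot.
\end{lemma}

\begin{proof}
By the proof of lemma~\ref{two}, it could only be $T(2,5)$ or its mirror image. It is the slope $(3,1)$ for $(k,j)=(2,3)$. The slope $(1,1)$ is a trefoil by \eqref{first}. By lemma~\ref{parents}, the discs of slopes $(1,1)$, $(2,1)$ and $(3,1)$ are nonprimitive, and each is a parent of the next. So the last one needs at least three cablings, and it is not a tunnel of $T(2,5)$.
\end{proof}

\begin{lemma}\label{dual}
Suppose that $k=1$ or $(k,j)\in\{(2,1),(2,2)\}$. If $\lambda,\mu\ge2$ and $r<p-1$, then $K$ is hyperbolic.
\end{lemma}

\begin{proof}
We rewrite $K$ so that theorem~\ref{Lee} applies. We use the symmetry of $T(p,q;r,s)$ in $p$ and $q$ for $r\le\min(p,q)$ \cite{Dean}.

If $k=1$, then $r=\lambda$, and $K$ is the closure of the $q$-braid $\delta_q^{(j+1)q-r}\Delta_r^{-2}$. Its mirror image is the closure of $\Delta_r^2\,\delta_q^{\,r-(j+1)q}$. By \eqref{rbraid}, this is $T(q+r,r;q,-j-1)$. The exception in theorem~\ref{Lee} would require $q=r+1$, that is, $\mu=1$.

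Now let $k=2$ and $j\le2$. By \eqref{first} and lemma~\ref{parents}, the discs of slopes $(1,0)$, $(0,1)$ and $(1,1)$ form a primitive triple. So $\Sigma$ is a ribbon neighborhood of a planar theta-curve. Such a surface is determined by the twisting of its three bands, and hence by the framings of its three cycles. The framing form $pq-r^2$ is
$$-3\lambda^2-\lambda\mu+\mu^2\quad\text{if }j=1,\qquad -2\lambda^2+\lambda\mu+2\mu^2\quad\text{if }j=2 .$$
Write it as $e_1\lambda^2+\theta\lambda\mu+e_2\mu^2$. The plumbing of two unknotted annuli with framings $e_1$ and $e_2$ also has a planar theta-curve as a spine, and for one sign of the plumbing it has the same form. So it is $\Sigma$.

Thus $K$ is $T(\lambda,\theta\mu)$ with $e_1$ full twists on the $\lambda$ strands in the first band and $e_2$ full twists on the $\mu$ strands in the second. If $\lambda<\mu$, this is the closure of $\delta_\mu^{\,\theta\lambda+e_2\mu}\Delta_\lambda^{2e_1}$, and there is a similar braid if $\lambda>\mu$.

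For $j=1$ we have $\lambda<\mu$ and $K=T(\mu,\mu-\lambda;\lambda,-3)$. Here $\mu-\lambda=p-r\ge2$, so $\mu-\lambda$ does not divide $\lambda$. For $j=2$, the knot $K$ is $T(2\mu+\lambda,\mu;\lambda,-2)$ if $\lambda<\mu$, and it is the mirror image of $T(2\lambda-\mu,\lambda;\mu,-2)$ if $\lambda>\mu$. As $\lambda,\mu\ge2$, none of these is an exception in theorem~\ref{Lee}.
\end{proof}

\begin{lemma}\label{descent}
Suppose that $k=3$, or that $k=2$ and $j\ge3$. If $\lambda,\mu\ge2$, then $K$ is not a torus knot.
\end{lemma}

\begin{proof}
The slope $(1,1)$ is a nontrivial knot. For $k=2$ this is \eqref{first}. For $k=3$ it follows from lemma~\ref{degree} if $j\ge3$, and the knot is $T(5,-3)$ if $j=2$. By lemma~\ref{parents} and induction on $q$, no admissible slope is a trivial knot.

Suppose that some admissible slope $s$ with $\lambda,\mu\ge2$ is a torus knot, and choose one with $q$ minimal. Its Farey parents are admissible, so neither parent of $D_s$ is primitive. Hence $D_s$ is the middle tunnel, and both Farey parents are torus knots. By minimality, each has a coordinate equal to $1$. So they are $(1,h)$ and $(1,h+1)$, or $(h,1)$ and $(h+1,1)$, for some $h\ge1$.

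Let $(p',q',r')$ be the parameters of the larger parent. Then $q'=h+2\ge3$, condition \eqref{range} holds, and $r'$ is $q'+1$, $2q'\pm1$ or $3q'-1$. Apply lemmas~\ref{one}, \ref{two}, \ref{three} and~\ref{impostor}. If $r'=q'+1$ or $r'=2q'-1$, then $k=2$ and $p'<3q'$, which is excluded. The value $r'=2q'+1$ does not occur. So $(p',r')=(3q'+1,3q'-1)$.

Therefore $(k,j)=(3,3)$ and $s=(2h+1,2)$, so $q=2h+3$ and $(p,r)=(3q+2,3q-2)$. By theorem~\ref{LdP}, the two parents are the mirror images of $T(3h+1,2h+1)$ and $T(3h+4,2h+3)$. As $D_s$ is the middle tunnel, $K$ is $T(3q-4,2q-2)$ up to mirror image. Hence
$$2g(K)=(3q-5)(2q-3)=6q^2-19q+15 .$$
On the other hand, $p-r=4<q$, so the braid $\gamma$ in lemma~\ref{flip} divides the full twist. Thus $\gamma\delta_n^{-r}$ is a negative braid with $n=2q-2$ strands and $(3q-2)(2q-3)-4(q-1)$ crossings. This gives $2g(K)=6q^2-19q+13$, a contradiction.
\end{proof}

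\begin{named}{Theorem~\ref{main}}
Let $p>q$ be coprime and let $r$ satisfy \eqref{range}. Then $T(p,q;r,-1)$ is a torus knot if and only if one of the following holds:
\begin{enumerate}
\item $r=q-1$ and $q\equiv1\pmod{p-q}$;
\item $r=q+1$ or $r=p-1$, and $q\equiv\pm1\pmod{p-q}$;
\item $(p,r)$ is $(2q+1,2q-1)$, $(3q-1,q+1)$ or $(3q+1,3q-1)$.
\end{enumerate}
\end{named}

\begin{proof}
The knots in the list are torus knots by theorem~\ref{LdP}, with $m=p-q$ in (1) and (2) and with $n=q$ in (3).

Conversely, suppose that $K$ is a torus knot. Lemma~\ref{one} covers $r=p-1$, so let $r<p-1$. By proposition~\ref{many}, we have $r<3q$. If $r\equiv\pm1\pmod q$, then $r$ is $q\pm1$, $2q\pm1$ or $3q-1$, and lemmas~\ref{one}, \ref{two}, \ref{three} and~\ref{impostor} put $K$ in the list. Otherwise, proposition~\ref{primitive} gives $r\equiv-p\pmod q$. Then $k\le3$ and $\lambda,\mu\ge2$ in \eqref{slope}, which contradicts lemma~\ref{dual} or lemma~\ref{descent}.
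\end{proof}

\begin{proof}[Proof of corollary~\ref{complete}]
Theorem~\ref{Lee} covers $|s|\ge2$, and \cite{unknotted,Positively} cover $s=1$. For $s=-1$, the cases $r>p$ and $r\equiv p\pmod q$ are in \cite{unknotted,large,pkq}. Every other knot satisfies \eqref{range}, and theorem~\ref{main} shows that the torus knots among these all appear in theorem~\ref{LdP}.
\end{proof}

\end{document}
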